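# Temperature and Non-commutativity in the Two-Dimensional φ⁴ Theory at Any Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal non-commutative $\phi^4$ theory in two dimensions is studied without expanding in the coupling $g$, using imaginary time and a finite spatial period. At every temperature, the singularity at $\theta\to0$ is removed by a temperature-independent shift of the mass. The limit is a commutative theory with a logarithmic kinetic term. The entire correction of first order in $\theta$ is a further shift, $\delta m^2=g^2|\theta|/384$, and the remainder is of order $\theta^2$ up to logarithms. At high temperature, with $gT$ fixed, the static correlation functions are obtained up to $O(\beta^3)$ and exactly in $\theta/\beta$.

## 1 Introduction

Field theories on non-commutative spaces appear in limits of string theory and in the physics of charges in strong magnetic fields [1]. Their best-known feature is the mixing of ultraviolet and infrared divergences [2]. The Moyal phases improve the non-planar diagrams, but the divergences return when the parameter $\theta$ or the external momentum vanishes. The commutative limit is therefore singular, and one may ask how the singularity responds to a second scale, the temperature $T=1/\beta$.

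Most thermal calculations use imaginary time. Fischler et al. [3] found a suppression of non-planar diagrams at high temperature. Strelchenko and Vassilevich [4] treated a non-commuting time at one loop, where static momenta that are multiples of $\beta/\theta$ play a special role. In real time, Costa, Queiroz and Santana [5] wrote the Feynman rules of thermofield dynamics (TFD) [6] for the $\phi^4$ theory. They expanded the one-loop two-point function in 1+1 dimensions to first order in $\theta$ and $T$, and concluded that temperature does not change the singularity at $\theta\to0$.

Other work bears on the same limit. On the fuzzy sphere, Chu, Madore and Steinacker [7] found at one loop that a logarithmic non-local term survives it. The counterterms and the Diophantine condition needed on a torus were identified in [8, 9], and two-loop amplitudes were studied in [10, 11]. Beyond perturbation theory there are matrix-model approximations [12] and simulations [13]. There are also rigorous constructions, at fixed $\theta$, of the two-dimensional model with an added harmonic potential [14, 15]. We know of no published work that controls the dependence on $\theta$ at finite coupling.

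Our goal is to determine that dependence. At fixed temperature we show that, after a mass renormalization, all correlation functions agree up to $O(\theta^2\log^7(1/\theta))$ with those of a commutative $\phi^4$ theory whose quadratic kernel is

$$
k^2+m_\beta^2-\frac{g}{12\pi}\log\frac{|k|}{m}+\frac{g^2|\theta|}{384}.
$$

Here $m_\beta^2$ contains the ordinary thermal mass. This proves the conclusion of [5] at every coupling and extends the one-loop anomaly of [7] to the full theory on the torus. It also gives the term of first order in $\theta$, which is non-analytic and has no corrections from higher orders in $g$. At high temperature we show that the two scales compete through the function $\log|2\sin(\pi\theta p/\beta)|$.

The stability bound and the integration by parts used below are standard tools [16, 17]. The new step is to interpolate between the two theories along a path on which all terms of order $\theta$ cancel.

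Section 2 evaluates the real-time one-loop function. Section 3 defines the path integral, and Section 4 treats the one diagram that is linear in $\theta$. The commutative limit is derived in Section 5 and the high-temperature limit in Section 6. Section 7 contains our conclusions.

## 2 The one-loop function in TFD

We take $e^{ikx}\star e^{ilx}=e^{-\frac i2\theta k\wedge l}e^{i(k+l)x}$, with $k\wedge l=k_0l_1-k_1l_0$, and the interaction $\frac g{4!}\int\phi^{\star4}$. For $k_1+\dots+k_4=0$ the symmetrized vertex is

$$
v_\theta=\tfrac13(c_{12}c_{34}+c_{13}c_{24}+c_{14}c_{23}),\qquad c_{ij}=\cos\tfrac\theta2k_i\wedge k_j. \tag{2.1}
$$

It is even in $\theta$, so we take $\theta>0$. In particular, a Taylor expansion of the phases gives no linear term. The coefficients of $\theta$ and $\theta/\beta$ displayed in Section 5 of [5] are integrals of odd functions, and vanish under symmetric integration.

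Since

$$
v_\theta(k,-k,l,-l)=\tfrac13(2+\cos\theta k\wedge l), \tag{2.2}
$$

the physical component of the one-loop TFD self-energy is $\frac g3\Delta(0,0)+\frac g6\Delta(\theta k^1,\theta k^0)$. Here $\Delta(t,x)$ is the free time-ordered thermal function. Put $\omega_n=2\pi nT$ and $E_n=(\omega_n^2+m^2)^{1/2}$. For $|x|>|t|$ the Matsubara series can be continued term by term:

$$
\Delta(t,x)=T\sum_{n\in\mathbb Z}\cosh(\omega_nt)\,\frac{e^{-E_n|x|}}{2E_n}.
$$

For $\omega=|\omega_n|\neq0$, the mean value theorem gives

$$
\Big|\frac{e^{-E_n|x|}}{E_n}-\frac{e^{-\omega|x|}}{\omega}\Big|\le\frac{m^2}{2\omega^3}(1+\omega|x|)e^{-\omega|x|}. \tag{2.3}
$$

Summing the massless series, we obtain for time-like $k$ the non-planar self-energy

$$
\Sigma_{np}=\frac{gT}{12m}e^{-m\theta|k^0|}-\frac g{24\pi}\sum_\pm\log\Big(1-e^{-2\pi\frac\theta\beta(|k^0|\pm k^1)}\Big)+O\big(gm^2\beta(\beta+\theta|k^0|)\big). \tag{2.4}
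$$

This elementary formula contains all orders in $\theta/\beta$. To go beyond one loop we turn to imaginary time.

## 3 Thermal path integral on the non-commutative torus

### 3.1 Stability

Consider a torus with periods $\beta$ and $L$ and area $A=\beta L$. The momenta are $k=(2\pi n_0/\beta,2\pi n_1/L)$ with $n\in\mathbb Z^2$, and $\phi(x)=A^{-1/2}\sum_k\phi_ke^{ikx}$ is real. The free measure has expectation $\mathbb E$, norms $\|\cdot\|_p$ and covariance

$$
\mathbb E\,\phi_k\phi_l=\delta_{k+l,0}\,C(k),\qquad C(k)=E_k^{-2},\qquad E_k=(k^2+m^2)^{1/2},\quad m>0.
$$

For a real even function $q$ and $u=g/A$, define

$$
V[\theta,q]=\frac u{4!}\sum_{k_1+\dots+k_4=0}v_\theta:\!\phi_{k_1}\phi_{k_2}\phi_{k_3}\phi_{k_4}\!:+\frac12\sum_kq(k):\!|\phi_k|^2\!:. \tag{3.1}
$$

We write $\langle F\rangle_{\theta,q}=\mathbb E[Fe^{-V}]/\mathbb E[e^{-V}]$. Throughout, $F$ is a polynomial in finitely many modes. The two-point function corresponds to $F=|\phi_k|^2$.

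In this subsection $C$ may be any even covariance. We assume only that, for some $B$,

$$
B^{-1}\le u\le B,\qquad0\le C(k)\le B(1+|n|)^{-2},\qquad|q(k)|\le B\log(2+|n|). \tag{3.2}
$$

The symbol $\lesssim$ denotes an inequality up to a constant, here depending only on $B$. We use the elementary convolution bounds

$$
C*C\lesssim\frac{\log(2+|n|)}{(1+|n|)^2},\qquad C*C*C\lesssim\frac{\log^2(2+|n|)}{(1+|n|)^2}. \tag{3.3}
$$

We also use hypercontractivity [16]: a polynomial $P$ of degree $r$ in Gaussian variables satisfies $\|P\|_p\le(p-1)^{r/2}\|P\|_2$ for $p\ge2$.

Let $V_N$ be (3.1) restricted to the modes $|n|\le N$, with $N\ge2$. Since $|v_\theta|\le1$, Wick's theorem and (3.3) give

$$
\|V-V_N\|_2\lesssim N^{-1/2}. \tag{3.4}
$$

For real $\phi$ the function $\phi\star\phi$ is real, so

$$
\int\phi^{\star4}=\int(\phi\star\phi)^2\ge A^{-1}\Big(\int\phi^2\Big)^2.
$$

Put $X=\sum_{|n|\le N}|\phi_k|^2$. Undoing the Wick ordering and using $\sum_{|n|\le N}C\lesssim\log N$, we find

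$$
V_N\ge\frac u{24}X^2-cX\log N-c\log^2N\ge-c'\log^2N.
$$

Nelson's argument [16, 17] now applies. By (3.4), hypercontractivity and Markov's inequality with $p$ a small multiple of $N^{1/4}$,

$$
\mathbb P(V<-c'\log^2N-1)\le(c\,p^2N^{-1/2})^p\le e^{-c''N^{1/4}}
$$

for large $N$. Together with Jensen's inequality, this gives

$$
\mathbb E\,e^{-V}\ge1,\qquad\|e^{-V}\|_p\le c(B,p)\quad\text{for all }p<\infty, \tag{3.5}
$$

uniformly in $\theta$.

These bounds also cover restrictions of $V$ to a subset of modes, since $C$ may vanish. By convexity they hold for convex combinations of such functionals. For any two of them, the inequality $|e^{-V}-e^{-V'}|\le|V-V'|(e^{-V}+e^{-V'})$ yields

$$
|\langle F\rangle_V-\langle F\rangle_{V'}|\lesssim\|F\|_2\,\|V-V'\|_2. \tag{3.6}
$$

### 3.2 Renormalization

Let $\phi^\epsilon_k=e^{-\epsilon E_k^2/2}\phi_k$. Its covariance in position space is

$$
G_\epsilon(x)=\sum_{y\in\beta\mathbb Z\times L\mathbb Z}\int_\epsilon^\infty\frac{ds}{4\pi s}\,e^{-m^2s-|x+y|^2/4s}.
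$$

Let $c_\epsilon$ be the term $y=0$ at $x=0$. It does not depend on $\beta$ or $L$. As $\epsilon\downarrow0$, monotonically,

$$
G_\epsilon(x)\to G(x)=\frac1{2\pi}\sum_yK_0(m|x+y|),\qquad G_\epsilon(0)-c_\epsilon\to a_\beta=\frac1{2\pi}\sum_{y\ne0}K_0(m|y|).
$$

The model is defined by the interaction

$$
\frac g{4!}\int(\phi^\epsilon)^{\star4}+\frac12\Big(\mu-\frac g3c_\epsilon\Big)\sum_{k\ne0}|\phi^\epsilon_k|^2+\frac12\Big(\mu_0-\frac g2c_\epsilon\Big)|\phi^\epsilon_0|^2, \tag{3.7}
$$

with real parameters $\mu,\mu_0$. The constant mode needs its own counterterm, as in [8, 9], because its non-planar tadpole diverges.

By (2.2), Wick ordering turns (3.7), up to a constant, into (3.1) for the field $\phi^\epsilon$. With $\tilde k=(-k_1,k_0)$, the kernel tends to

$$
q_\theta(k)=\mu+\frac g3a_\beta+\frac g6G(\theta\tilde k)\quad(k\ne0),\qquad q_\theta(0)=\mu_0+\frac g2a_\beta. \tag{3.8}
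$$

At fixed $\beta,L$ we have $G(x)=-\frac1{2\pi}\log\rho(x)+O(1)$, where $\rho$ is the distance to the period lattice. Put $\vartheta=2\pi\theta/A$, so that $\theta\tilde k=(-\beta\vartheta n_1,L\vartheta n_0)$. We assume

$$
\operatorname{dist}(j\vartheta,\mathbb Z)\ge\eta\,j^{-2}\qquad(j=1,2,\dots). \tag{3.9}
$$

For almost every $\vartheta$ this holds with some $\eta>0$. It implies

$$
\rho(\theta\tilde k)\ge\min(\beta,L)\,\eta\,|n|^{-2}\qquad(k\ne0). \tag{3.10}
$$

Since $0\le G_\epsilon\le G$, the bounds (3.2) then hold uniformly in $\epsilon$. By dominated convergence the Wick-ordered interactions converge in $L^2$. By (3.6) the correlation functions converge to $\langle F\rangle_\theta:=\langle F\rangle_{\theta,q_\theta}$.

## 4 The sunset diagram at small θ

In this section and the next, $m,g,\beta,L$ are fixed, $\theta$ is small and $\ell=\log(1/m^2\theta)$. Constants may depend on the fixed parameters and on $F$.

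Put $d=v_\theta-1$ and $w_s=1+sd$ for $0\le s\le1$. Writing $C_i=C(k_i)$, define

$$
S_s(k)=A^{-2}\sum_{k_1+k_2+k_3=-k}f\;C_1C_2C_3,\qquad f=(d\,w_s)(k_1,k_2,k_3,k).
$$

We will show in three steps that

$$
\Big|S_s(k)-\frac{(s-1)\theta}{64}\Big|\lesssim\theta^2\ell^2E_k^2. \tag{4.1}
$$

**Dependence on the external momentum.** Let $M=E_{k_1}^2+E_{k_2}^2+E_{k_3}^2$. We insert $1=\sum_iE_{k_i}^2/M$ and use the symmetry of $f$ to obtain

$$
S_s(k)=3A^{-2}\sum_{k_1,k_2}C_1C_2\,h(k_1,k_2,k),\qquad h=f/M.
$$

Regard $k_1,k_2,k$ as independent continuous variables. Then $M$ is comparable to $1+|k_1|^2+|k_2|^2+|k|^2$. The function $f$ is a finite linear combination of terms $\cos\theta b-1$, where each $b$ is a fixed quadratic form. For $j\le2$ we therefore have

$$
|\nabla^jf|\lesssim\theta^2M^{2-j/2},\qquad|\nabla^jM^{-1}|\lesssim M^{-1-j/2}.
$$

Hence $|\nabla^2h|\lesssim\theta^2$. Also $|h|\lesssim1/M$, since $f$ is bounded.

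Because $S_s$ is even, $S_s(k)-S_s(0)$ is half of a second difference. Splitting the sum at momenta of size $1/\theta$ gives

$$
\sum_{k_1,k_2}C_1C_2\min\Big(\theta^2,\frac1{E_{k_1}^2+E_{k_2}^2}\Big)\lesssim\theta^2\ell^2. \tag{4.2}
$$

It follows that $|S_s(k)-S_s(0)|\lesssim\theta^2\ell^2E_k^2$.

**Dependence on the temperature and the volume.** At $k=0$ the vertex is $\cos\frac\theta2k_1\wedge k_2$, so

$$
f=(2s-1)\big(1-\cos\tfrac\theta2k_1\wedge k_2\big)-\tfrac s2\big(1-\cos\theta k_1\wedge k_2\big).
$$

Let $E_-=\min(E_{k_1},E_{k_2})$. From $|k_1\wedge k_2|\le E_-M^{1/2}$ we get $|\nabla^jh|\lesssim\theta^2E_-^{2-j}$ for $j\le2$. Moreover $|\nabla^j(C_1C_2)|\lesssim E_-^{-j}C_1C_2$. The Hessian of $C_1C_2h$ is thus $O(\theta^2C_1C_2)$.

Compare the value of $C_1C_2h$ at a lattice point with its mean over the cell centered there. The linear Taylor term has mean zero, so the difference is $O(\theta^2C_1C_2)$. It is also $O(C_1C_2/M)$. By (4.2), replacing the sum by an integral costs $O(\theta^2\ell^2)$. Therefore

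$$
S_s(0)=(2s-1)I(\theta/2)-\tfrac s2I(\theta)+O(\theta^2\ell^2), \tag{4.3}
$$

where

$$
I(\theta)=\int\frac{d^2k\,d^2l}{(2\pi)^4}\,(1-\cos\theta k\wedge l)\,C(k)C(l)C(k+l).
$$

**The integral.** We use Schwinger parameters, as in [2, 11]. With $U=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1$ and $z=\theta^2/4$, the Gaussian integrations give

$$
I(\theta)=\frac1{16\pi^2}\int_{\mathbb R_+^3}d^3\alpha\;e^{-m^2(\alpha_1+\alpha_2+\alpha_3)}\Big(\frac1U-\frac1{U+z}\Big).
$$

Now $U=(\alpha_1+\alpha_2)(\alpha_1+\alpha_3)-\alpha_1^2$. At fixed $\alpha_1$, the variable $y=U$ therefore has density $\log(1+y/\alpha_1^2)$ with respect to $d\alpha_2\,d\alpha_3$. The integral of this density over $\alpha_1$ is $\pi\sqrt y$. At $m=0$ we obtain

$$
\frac1{16\pi}\int_0^\infty\frac{z\,dy}{\sqrt y\,(y+z)}=\frac{\sqrt z}{16}=\frac\theta{32}.
$$

The mass lowers this value by at most

$$
\frac3{16\pi^2}\int_0^\infty\frac{z\,dy}{y(y+z)}\int_0^\infty d\alpha\,\min(1,m^2\alpha)\log\Big(1+\frac y{\alpha^2}\Big).
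$$

The inner integral is $O(y\log(2+1/y))$ for $y\le1$ and at most $\pi\sqrt y$ for all $y$. Hence $I(\theta)=\theta/32+O(\theta^2\ell^2)$. Inserting this in (4.3) completes the proof of (4.1).

## 5 The β,θ-correlation functions at any coupling

### 5.1 Comparison with a commutative theory

Put $\delta=g^2\theta/384$ and $N=\lceil(m^2\theta)^{-5}\rceil$. Let $q$ and $q'$ satisfy (3.2) uniformly in $\theta$, and suppose that

$$
|q(k)-q'(k)|\lesssim\theta^2\ell\,E_k^2\qquad(|n|\le N). \tag{5.1}
$$

We will prove that

$$
\big|\langle F\rangle_{\theta,q}-\langle F\rangle_{0,q'+\delta}\big|\lesssim\theta^2\ell^7. \tag{5.2}
$$

By (3.4) and (3.6), restricting both theories to $|n|\le N$ costs $O(\theta^{5/2})$. We make this restriction in all sums below. The integrals are then finite dimensional, and $\log N\lesssim\ell$.

Let $V_s$ be (3.1) with vertex $w_s$ and kernel

$$
q_s=sq+(1-s)q'+(1-s)^2\delta.
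$$

It joins the two theories in (5.2). It equals $sV[\theta,q_s]+(1-s)V[0,q_s]$, so it obeys (3.5). Write $\langle\cdot\rangle_s$ for its expectation, and set

$$
\bar F=F-\langle F\rangle_s,\qquad R(k)=\langle\bar F:\!|\phi_k|^2\!:\rangle_s,\qquad D=\frac u{4!}\sum d:\!\phi_{k_1}\phi_{k_2}\phi_{k_3}\phi_{k_4}\!:.
$$

Then

$$
-\frac d{ds}\langle F\rangle_s=\langle\bar FD\rangle_s+\sum_k\Big[\frac{q(k)-q'(k)}2-(1-s)\delta\Big]R(k). \tag{5.3}
$$

Let $\partial_k=\partial/\partial\phi_{-k}$. Wick's theorem, (3.3) and hypercontractivity give, for each fixed $p$,

$$
\|\partial_kV_s\|_p\lesssim\frac\ell{E_k},\qquad\|\partial_k\partial_lV_s\|_p\lesssim\frac\ell{E_{k+l}},\qquad\|\partial_{k_1}\!\cdots\partial_{k_j}F\|_p\lesssim\prod_{i=1}^j\frac1{E_{k_i}}. \tag{5.4}
$$

The last bound holds because $F$ involves finitely many modes. By (3.5) and Hölder's inequality, the $s$-expectation of a product of such factors is bounded by the product of these estimates.

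One Gaussian integration by parts gives

$$
R(k)=C(k)\big\langle\phi_{-k}(\partial_kF-\bar F\partial_kV_s)\big\rangle_s,\qquad|R(k)|\lesssim\ell\,E_k^{-4}. \tag{5.5}
$$

Four integrations by parts give

$$
\langle\bar FD\rangle_s=\frac u{4!}\sum_{k_1+\dots+k_4=0}d\;C_1C_2C_3C_4\,\Big\langle e^{V_s}\,\partial_{k_1}\partial_{k_2}\partial_{k_3}\partial_{k_4}\big(\bar Fe^{-V_s}\big)\Big\rangle_s.
$$

In each Leibniz term, some derivatives act on $F$. The others are divided into blocks, each acting on one factor $V_s$. There are three cases.

**A block of four.** The fourth derivative of $V_s$ is the number $uw_s$. This term is proportional to $\langle\bar F\rangle_s=0$.

**A block of three.** We have $\partial_{k_1}\partial_{k_2}\partial_{k_3}V_s=uw_s\phi_{-k_4}$. The remaining derivative acts on $\bar Fe^{-V_s}$ and reproduces (5.5). There are four choices of the block, so these terms add up to

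$$
-\frac{g^2}6\sum_kS_s^N(k)R(k). \tag{5.6}
$$

Here $S^N_s$ is $S_s$ with its internal momenta restricted to $|n_i|\le N$. By the Cauchy-Schwarz inequality and (3.3), uniformly in $k$,

$$
|S_s^N-S_s|\lesssim\Big(\sum_{|n|>N}C^2\Big)^{1/2}\Big(\sum(C*C)^2\Big)^{1/2}\lesssim N^{-1}.
$$

Thus (4.1) also holds for $S_s^N$.

**Blocks of at most two.** In view of (5.4), count each derivative on $F$ as a block of one. Since $E_{k+l}\lesssim E_kE_l$, blocks of one can be merged in pairs. After relabeling, the expectation is bounded by a constant times

$$
\ell^4E_{k_1+k_2}^{-1}E_{k_3+k_4}^{-1}=\ell^4\,C(k_1+k_2).
$$

Order the four momenta by length, $|k_{(1)}|\ge\dots\ge|k_{(4)}|$. Eliminating $k_{(1)}$ by momentum conservation shows that every wedge product is $O(|k_{(2)}||k_{(3)}|)$. Hence $|d|\lesssim\theta^2|k_{(2)}|^2|k_{(3)}|^2$, and

$$
|d|\,C_1C_2C_3C_4\lesssim\theta^2\,C(k_{(1)})\,C(k_{(4)})\le\theta^2(C_1+C_2)(C_3+C_4).
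$$

For the last step, note that $k_{(4)}$ lies in one of the two pairs, while $C(k_{(1)})$ is the smallest of the four covariances. In each resulting term, such as $C_1C_3\,C(k_1+k_2)$, the three arguments are independent summation variables. The sum is $O(\ell^3)$, so this case contributes $O(\theta^2\ell^7)$.

We now insert (5.6) in (5.3). The coefficient of $R(k)$ is

$$
\frac{q(k)-q'(k)}2-(1-s)\frac{g^2\theta}{384}-\frac{g^2}6S^N_s(k).
$$

By (4.1) the terms linear in $\theta$ cancel for every $s$. With (5.1), what remains is $O(\theta^2\ell^2E_k^2)$. By (5.5), its sum against $R(k)$ is $O(\theta^2\ell^4)$. Integration over $s$ proves (5.2).

### 5.2 The commutative limit

It remains to expand the kernel (3.8). With $\gamma$ Euler's constant, choose

$$
\mu=\mu_R+\frac g{12\pi}\log\frac{e^\gamma m^2\theta}2. \tag{5.7}
$$

Define

$$
q_*(k)=\mu_R+\frac g2a_\beta-\frac g{12\pi}\log\frac{|k|}m\quad(k\ne0),\qquad q_*(0)=\mu_0+\frac g2a_\beta. \tag{5.8}
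$$

The term $\frac g2a_\beta$ is the thermal and finite-size mass of the ordinary theory.

Assume (3.9) with $\eta=\vartheta$. Then $\theta|n|^{-2}\lesssim\rho(\theta\tilde k)\le\theta|k|$, so $q_\theta$ satisfies (3.2) uniformly in $\theta$. The images $y\ne0$ contribute a smooth even function near the origin, and therefore

$$
G(x)=-\frac1{2\pi}\log\frac{e^\gamma m|x|}2+a_\beta+O\big(|x|^2\log(1/m|x|)\big).
$$

This gives (5.1) for $q=q_\theta$ and $q'=q_*$ when $\theta|k|$ is below a small constant. For the remaining $|n|\le N$, both kernels are $O(\ell)$ and $\theta^2E_k^2\gtrsim1$, so (5.1) holds again.

The arithmetic condition excludes few values. If it fails for some $\vartheta<r$, then $|\vartheta-i/j|<rj^{-3}$ for integers $j\ge1/2r$ and $1\le i\le2jr$. These intervals have total length $O(r^3)$.

Write $\langle\cdot\rangle_*=\langle\cdot\rangle_{0,q_*}$ and $Y=\int:\!\phi^2\!:$, and let a semicolon denote a connected correlation. Applying (5.2), and then Taylor's formula in $\delta$ with the bounds (3.5), we arrive at our main result.

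**Theorem 1.** *Fix $m,g,\beta,L>0$ and real $\mu_R,\mu_0$, and choose $\mu$ by (5.7). Let $\theta\to0$ through the values satisfying (3.9) with $\eta=\vartheta$, a set of density one at the origin. Then, for every polynomial $F$ in finitely many modes,*

$$
\langle F\rangle_\theta=\langle F\rangle_{0,\;q_*+g^2\theta/384}+O(\theta^2\ell^7)
=\langle F\rangle_*-\frac{g^2\theta}{768}\,\langle F;Y\rangle_*+O(\theta^2\ell^7). \tag{5.9}
$$

For negative $\theta$, replace $\theta$ by $|\theta|$. We note four consequences.

*Temperature does not alter the singularity.* Neither the shift (5.7) nor $\delta$ depends on $\beta$ or $L$. To first order in $\theta$, the temperature enters only through the commutative expectation $\langle\cdot\rangle_*$.

*The linear term is present.* We have $\sum_k\langle|\phi_k|^2;Y\rangle_*=\langle Y;Y\rangle_*>0$. For at least one momentum, therefore, the two-point function has a nonzero term in $|\theta|$. It comes from loop momenta of order $\theta^{-1/2}$, which is why an expansion of the phases misses it.

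*The limit is not the ordinary theory.* Integrate by parts twice at finite $N$ and let $N\to\infty$. For $V=V[0,q_*]$ this gives

$$
\langle|\phi_k|^2\rangle_*=C(k)-C(k)^2\Big[q_*(k)+\frac u2\langle Y\rangle_*-\langle|\partial_kV|^2\rangle_*\Big].
$$

By (3.3) the last expectation is $O(k^{-2}\log^2|k|)$. Hence, at large $k$,

$$
\langle|\phi_k|^2\rangle_*^{-1}=k^2-\frac g{12\pi}\log\frac{|k|}m+O(1).
$$

For a constant kernel the same computation gives $k^2+O(1)$, so no choice of mass reproduces this behavior.

*With the non-planar tadpole subtracted, the theory is local to first order.* In that case $q=q'$ is constant, and (5.2) holds for all small $\theta$, with no arithmetic condition. The functions $\langle F\rangle_{0,q+\delta}$ are imaginary-time Green functions of the ordinary $\phi^4$ Hamiltonian $H$ on a circle [17, 18]. Up to $O(\theta^2\ell^7)$, the model thus agrees in imaginary time with the TFD whose thermal vacuum is proportional to $e^{-\beta H/2}$. Non-commutativity only raises the squared mass in $H$ by $g^2|\theta|/384$.

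## 6 The high-temperature limit

We now let $\beta\to0$ with $m,L,\mu,\mu_0$ and $\lambda=gT$ fixed. The static coupling $\lambda/m^3$ is arbitrary, and $\theta/\beta$ need not be small. In this section the constants are independent of $\beta$ and $\theta$.

We assume (3.9) with $\eta=e^{-1/m\beta}$. In each unit interval of $\vartheta$, this excludes a set of measure $O(e^{-1/m\beta})$.

For $0\le x_1\le L/2$, summation over the spatial momentum gives

$$
G(x)=T\sum_ne^{i\omega_nx_0}\frac{\cosh E_n(L/2-x_1)}{2E_n\sinh(E_nL/2)}.
$$

Call the term $n=0$ of this series $TG_1(x_1)$. By (2.3), each fraction with $n\ne0$ equals $e^{-|\omega_n|x_1}/2|\omega_n|+O(|\omega_n|^{-3})$. Thus, uniformly in $x$,

$$
G(x)=TG_1(x_1)-\frac1{2\pi}\log\big|1-e^{-2\pi(x_1-ix_0)/\beta}\big|+O(\beta^2). \tag{6.1}
$$

Letting $x\to0$, we find

$$
a_\beta=TG_1(0)+\frac1{2\pi}\log\frac{e^\gamma m\beta}{4\pi}+O(\beta^2). \tag{6.2}
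$$

The modulus in (6.1) is at least a constant times $\min(1,\rho(x)/\beta)$. With (3.10) and $g=\lambda\beta$, this gives

$$
|q_\theta(k)|\lesssim1+\beta\log(2+|n|)\lesssim\log(2+\beta|k|). \tag{6.3}
$$

Since $u=\lambda/L$, the conditions (3.2) hold uniformly for small $\beta$.

Let $V_{st}$ be the restriction of $V=V[\theta,q_\theta]$ to the static modes $\chi_p=\phi_{(0,p)}$, and put $W=V-V_{st}$. Every Wick monomial in $W$ contains a non-static mode. The conditional expectation of $W$ given $\chi$ is therefore zero.

We next show that $\|W\|_2^2\lesssim\beta^3$. By (6.3), the quadratic part contributes

$$
\frac12\sum_{n_0\ne0}\sum_{n_1}q_\theta^2C^2\lesssim\sum_{n_0\ne0}\frac{\log^2(2+|n_0|)}{|\omega_{n_0}|^3}\lesssim\beta^3.
$$

In the quartic part, label the legs so that the first frequency $\omega_j\ne0$ is the largest in modulus and the second has modulus at least $|\omega_j|/3$. Bound the first covariance by $\omega_j^{-2}$. Sum the other three over their spatial momenta, using $\sum_pC(\omega,p)\lesssim(1+|\omega|)^{-1}$. Summing then over the last two frequencies leaves

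$$
\sum_{j\ne0}|\omega_j|^{-3}\big(1+\beta\log(2+|j|)\big)^2\lesssim\beta^3,
$$

which proves the claim.

Taylor's formula gives

$$
\big|e^{-V}-(1-W)e^{-V_{st}}\big|\le\tfrac12W^2\big(e^{-V}+e^{-V_{st}}\big).
$$

If $F$ depends only on $\chi$, then $\mathbb E[FWe^{-V_{st}}]=0$. By (3.5) and hypercontractivity, $\langle F\rangle_\theta=\langle F\rangle_{V_{st}}+O(\beta^3)$.

On static modes $v_\theta=1$. In terms of $\chi(x)=L^{-1/2}\sum_p\chi_pe^{ipx}$, and up to a constant,

$$
V_{st}=\frac\lambda{4!}\int_0^L\chi^4\,dx+\frac12\sum_p\Big[q_\theta(0,p)-\frac\lambda2G_1(0)\Big]|\chi_p|^2.
$$

Insert (6.1) and (6.2) in (3.8). The terms in $G_1(0)$ cancel. The error in the bracket is $O(\beta^3)$ uniformly in $p$, and by (3.6) it changes $\langle F\rangle$ by $O(\beta^3)$. We have proved the following.

**Theorem 2.** *Let $\beta\to0$ with $m,L,\mu,\mu_0$ and $\lambda=gT>0$ fixed. Uniformly in all $\theta$ satisfying (3.9) with $\eta=e^{-1/m\beta}$, the static correlation functions equal, up to $O(\beta^3)$, those of the one-dimensional action*

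$$
\int_0^L\Big[\frac12\chi'^2+\frac{m^2}2\chi^2+\frac\lambda{4!}\chi^4\Big]dx+\frac12\sum_p\Pi(p)|\chi_p|^2,
$$

*where $\Pi(0)=\mu_0+\frac g{4\pi}\log\frac{e^\gamma m\beta}{4\pi}$ and, for $p\ne0$,*

$$
\Pi(p)=\mu+\frac g{6\pi}\log\frac{e^\gamma m\beta}{4\pi}-\frac g{12\pi}\log\Big|2\sin\frac{\pi\theta p}\beta\Big|. \tag{6.4}
$$

The last term is typically of order $\beta$, two orders larger than the error. For $\theta|p|\ll\beta$ it has the logarithmic singularity removed by (5.7). The same singularity recurs whenever $\theta p/\beta$ approaches a nonzero integer. These are the momenta singled out at one loop in [4]. Temperature therefore leaves the singularity at $\theta=0$ unchanged, but repeats it periodically in $\theta p/\beta$.

## 7 Concluding remarks

We have determined how the thermal two-dimensional $\phi^4$ theory depends on $\theta$ in two regimes, without expanding in the coupling. At fixed temperature, the theory is equivalent to first order in $\theta$ to a commutative one, with a logarithmic kinetic term and the mass shift $g^2|\theta|/384$. At high temperature, $\theta$ enters the static sector, up to $O(\beta^3)$, only through the last term of (6.4).

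Theorem 1 also applies to the classical Gibbs measure of a (2+1)-dimensional field with two non-commuting spatial coordinates. Rescaling that field by $T^{1/2}$ gives our model with $g$ replaced by $gT$. There the first-order shift is the mixed term $g^2T^2|\theta|/384$.

Both theorems concern imaginary time with real $\theta$, and their constants depend on $L$. We have not proved uniformity as $L\to\infty$. Our result for the real-time Feynman rules, Eq. (2.4), is at one loop. Those rules correspond to an imaginary Euclidean $\theta$, for which the positivity used in Section 3 is lost and unitarity is known to fail [19]. The infinite-volume limit, and the commutative limit of the quantum theory in 2+1 dimensions, are left for future work.

## References

1. M. R. Douglas and N. A. Nekrasov, Rev. Mod. Phys. 73 (2001) 977.
2. S. Minwalla, M. Van Raamsdonk and N. Seiberg, *Noncommutative perturbative dynamics*, hep-th/9912072.
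3. W. Fischler et al., *Evidence for winding states in noncommutative quantum field theory*, hep-th/0002067.
4. A. V. Strelchenko and D. V. Vassilevich, *On space-time noncommutative theories at finite temperature*, arXiv:0705.4294.
5. M. L. Costa, A. R. Queiroz and A. E. Santana, *Noncommutative thermofield dynamics*, arXiv:1003.4923.
6. Y. Takahashi and H. Umezawa, Collective Phenomena 2 (1975) 55.
7. C.-S. Chu, J. Madore and H. Steinacker, *Scaling limits of the fuzzy sphere at one loop*, hep-th/0106205.
8. V. Gayral, B. Iochum and D. V. Vassilevich, *Heat kernel and number theory on NC-torus*, hep-th/0607078.
9. D. D'Ascanio, P. Pisani and D. V. Vassilevich, *Renormalization on noncommutative torus*, arXiv:1602.01479.
10. A. Micu and M. M. Sheikh-Jabbari, *Noncommutative Φ⁴ theory at two loops*, hep-th/0008057.
11. Y. Kiem et al., *Anatomy of two-loop effective action in noncommutative field theories*, hep-th/0110066.
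12. H. Steinacker, *A non-perturbative approach to non-commutative scalar field theory*, hep-th/0501174.
13. H. Mejía-Díaz, W. Bietenholz and M. Panero, *The continuum phase diagram of the 2d non-commutative λφ⁴ model*, arXiv:1403.3318.
14. Z. Wang, *Constructive renormalization of the 2-dimensional Grosse-Wulkenhaar model with multiscale loop vertex expansions*, arXiv:1104.3750.
15. C. Song, H. Weber and R. Wulkenhaar, *Stochastic quantization of λφ⁴₂-theory in 2-d Moyal space*, arXiv:2502.02355.
16. B. Simon, *The P(φ)₂ Euclidean (Quantum) Field Theory*, Princeton University Press, 1974.
17. J. Glimm and A. Jaffe, *Quantum Physics: A Functional Integral Point of View*, 2nd ed., Springer, 1987.
18. R. Høegh-Krohn, Commun. Math. Phys. 38 (1974) 195.
19. J. Gomis and T. Mehen, Nucl. Phys. B 591 (2000) 265.
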